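\documentclass[10pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\newcommand{\R}{\mathbb R}
\newcommand{\brak}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\textbf{#1}}\par\nopagebreak}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[The Landau-Coulomb equation below $L^{3/2}$]{Smoothing and uniqueness for the Landau-Coulomb equation below $L^{3/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
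We determine exactly which finite energy measures launch a solution of the homogeneous Landau-Coulomb equation with $\|f(t)\|_{L^\infty}\le C/t$ for small $t$. The condition allows singularities $|v|^{-\alpha}$ for every $\alpha<3$. We also prove global existence, uniqueness and H\"older stability for a class of large data that is supercritical by a power. It contains all homogeneous singularities of order $2+\delta_0$, where $\delta_0>0$ is universal. For some $p<3/2$, it contains an $L^p$ majorant of every compactly supported $L^p$ function. For $p\ge3/2$, the weight $\brak v^{9/2}$ of Golding, Gualdani and Loher is lowered to $\brak v^{3-p}$, which is optimal for the $1/t$ bound.
\end{abstract}

\maketitle
\tableofcontents

This paper concerns the Cauchy problem in $\R^3$ for
\begin{equation}\label{eq:landau}
\partial_tf=Q(f,f),\qquad Q(g,f)=\nabla\cdot\big(A[g]\nabla f-f\nabla a[g]\big),
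\end{equation}
where
\[
A[g]=\mathsf a*g,\qquad \mathsf a(z)=\frac{\Pi(z)}{8\pi|z|},\qquad \Pi(z)=\mathrm{Id}-\frac{z\otimes z}{|z|^2},\qquad a[g]=\frac1{4\pi|z|}*g .
\]
Write $\|f\|_{L^p_m}^p=\int f^p\brak v^m$. Golding, Gualdani and Loher \cite{GGL} constructed smooth solutions with $\|f(t)\|_{L^\infty}\lesssim t^{-3/(2p)}$ for data in $L^p_{9/2}$, $p\ge3/2$. They proved uniqueness for $p>3/2$, and global existence under additional moment and lower bounds. They also asked whether the endpoint rate $1/t$ persists for rougher data.

The exponent $3/2$ comes from treating $A[f]$ as a matrix of unit size. A singular datum, however, creates a large diffusion near its singularities. We therefore compare the mass in a ball with the potential that the datum itself generates there. The resulting conditions respect both scalings of \eqref{eq:landau} and are not tied to $L^{3/2}$.

\medskip
{\bf Literature:} Guillen and Silvestre \cite{GS} excluded blow-up by proving that the Fisher information decreases. Global smooth solutions for finite entropy data with extra moments were then built in \cite{DGGL,Ji}. Recently Xu \cite{Xu} bounded rapidly decaying solutions at positive times in terms of mass, energy and entropy. Rates close to $1/t$ were obtained conditionally in \cite{GG}, and for the diffusive part of the operator in \cite{CGG}.

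Fournier \cite{F} proved uniqueness in $L^1_tL^\infty_v$. This covers $L^p$ data with $p>3/2$ and enough decay \cite{GL,GGL}. The closest results to ours are at the critical scaling. He, Ji and Luo \cite{HJL} treat a logarithmic refinement of weighted $H^{-1/2}$. Gualdani and Sun \cite{GuSu} prove uniqueness in the energy class of \cite{GGL} for data in $L^{3/2}_{15/2}$. See \cite{T} for a weak-strong principle.

\medskip
{\bf Main results:} Let $\cM$ be the set of nonzero nonnegative measures with $\int\brak v^2d\mu<\infty$. A \emph{solution} is a positive function, defined for $t>0$, such that all $\partial_v^\alpha f$ and $\partial_t\partial_v^\alpha f$ are continuous, \eqref{eq:landau} holds pointwise, and $\int\brak v^2f(t)$ is bounded on bounded time intervals. It has datum $\mu$ if $f(t)\to\mu$ in distributions as $t\to0$. No other bound is assumed as $t\to0$ or $|v|\to\infty$.

\begin{theorem}[Criterion for the rate $1/t$]\label{thm:rate}
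For $\mu\in\cM$ the following are equivalent.
\begin{enumerate}
\item[(i)] Some solution with datum $\mu$ satisfies $\limsup_{t\to0}t\|f(t)\|_{L^\infty}<\infty$.
\item[(ii)] There are $M,K\ge1$ such that, for all $x\in\R^3$ and $r>0$,
\begin{equation}\label{eq:N}
\mu(B_r(x))\le Kr^3+Mr\int_{|v-x|\ge r}\frac{d\mu(v)}{|v-x|}.
\end{equation}
\end{enumerate}
In that case every solution with datum $\mu$ satisfies $\|f(t)\|_{L^\infty}\le C(M)/t$ for $t\le c(M)/K$. Moreover there is a global solution with
\begin{equation}\label{eq:global}
\|f(t)\|_{L^\infty}\le C(\mu)(1+1/t)\qquad\text{for all }t>0.
\end{equation}
\end{theorem}

Condition \eqref{eq:N} holds if $\mu(B_r(x))\le\frac12\mu(B_{Lr}(x))$ for some $L$ and all small balls. This includes $|v|^{-\alpha}\one_{|v|<1}$ for $2\le\alpha<3$, where the heat equation only gives $t^{-\alpha/2}$. It also includes compactly supported Ahlfors regular measures of any positive dimension.

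For uniqueness we use the potential of $\mu$ at scale $r$,
\[
P_r\mu(x)=\int\frac{d\mu(v)}{(r^2+|v-x|^2)^{1/2}} .
\]

\begin{theorem}[Supercritical well-posedness]\label{thm:unique}
For every $M\ge1$ there is $\delta=\delta(M)\in(0,1/8]$ with the following property. Suppose that $\mu\in\cM$ and, for some $K\ge1$,
\begin{equation}\label{eq:U}
\mu(B_r(x))\le M\Big(\frac rs\Big)^{1-\delta}\big(sP_s\mu(x)+Ks^3\big)\qquad\text{for all }x\in\R^3,\ 0<r\le s.
\end{equation}
Then there is exactly one solution with datum $\mu$. It is global and satisfies \eqref{eq:global}. If $\mu,\mu'$ are probability measures satisfying \eqref{eq:U} with Wasserstein distance $W_1(\mu,\mu')\le1$, their solutions obey
\begin{equation}\label{eq:holder}
\|f(t)-f'(t)\|_{\dot H^{-1}}\le C(M,K)\,t^{-1/4}\,W_1(\mu,\mu')^{1/16},\qquad 0<t\le c(M)/K .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
There is a universal $\delta_0>0$ such that a unique solution exists, globally and with the bound \eqref{eq:global}, whenever $\mu\in\cM$ is a finite sum of nonnegative data of the following kinds.
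\begin{enumerate}
\item[(a)] A function in $L^p_{3-p}$, with $3/2\le p<\infty$.
\item[(b)] A finite or countable sum of terms $\Omega_j\big(\frac{v-v_j}{|v-v_j|}\big)|v-v_j|^{-\alpha_j}\one_{|v-v_j|<1}$, with $0\le\Omega_j\in L^1(S^2)$ and $2\le\alpha_j\le2+\delta_0$.
\item[(c)] $\one_{2B}\,(\mathsf M(g^{p_0}))^{1/p_0}$, where $p_0=\frac3{2+\delta_0}<\frac32$, $\mathsf M$ is the Hardy-Littlewood maximal operator, and $0\le g\in L^{p_0}$ is supported in a ball $B$.
\end{enumerate}
The weight in {\rm(a)} is optimal for the rate: there is a datum in $\cM$ that belongs to $L^p_m$ for all $p\ge1$ and $m<3-p$, and for which no solution is $O(1/t)$ in $L^\infty$.
\end{corollary}

Case (a) contains all data with finite mass, energy and Fisher information, since these lie in $L^3$. The function in (c) dominates $g$ and has a comparable $L^p$ norm for every $p>p_0$. Homogeneous data as in (b) are the natural candidates for non-uniqueness by the mechanism proposed in \cite{JS} for Navier-Stokes.

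\medskip
{\bf Open problems:} We do not prove uniqueness for \emph{every} datum in some $L^p$ with $p<3/2$, nor for every datum satisfying \eqref{eq:N}. The exponent $\delta_0$ produced by the proof is very small. Our uniqueness class consists of solutions that are smooth for $t>0$; general $H$-solutions are not treated.

\medskip
{\bf Outline:} Section \ref{sec:tools} collects tools, and Section \ref{sec:local} proves local regularity estimates. Sections \ref{sec:rate}, \ref{sec:unique} and \ref{sec:cor} prove Theorem \ref{thm:rate}, Theorem \ref{thm:unique} and Corollary \ref{cor}. The idea for uniqueness is that a perturbation can grow at a rate comparable to $1/t$ only where the potential changes appreciably between consecutive scales. Under \eqref{eq:U}, it can visit many such places only by making long jumps in velocity, and these are damped.

Several ingredients are borrowed. Truncated entropies come from \cite{GGIV}, and were localized in \cite{GIJV}. Xu \cite{Xu} compares a weighted Fisher information with a collision invariant one, and recovers the degenerate direction of $A[f]$ from the high density region; Section \ref{sec:local} uses local variants of both ideas. Negative Sobolev norms were used for uniqueness in \cite{HJL,GuSu}. Differentiating a weighted $\dot H^{-1}$ norm along a path of solutions goes back to \cite{OW}.

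\section{Known results and basic tools}\label{sec:tools}

Write $z=v-v_*$ and $f_*=f(v_*)$. We have $\operatorname{tr}A=a$, $\operatorname{div}A=\nabla a$ and $-\Delta a=f$, so that $\partial_tf=A:\nabla^2f+f^2$. If $f$ is a solution, so is $\theta f(t_0+\theta t,x+rv)$ for all $\theta,r>0$. For $\varphi\in C_c^\infty$,
\begin{equation}\label{eq:weak}
\Big|\frac d{dt}\int\varphi f\Big|=\Big|\iint ff_*\Big[\frac{\mathsf a:(\nabla^2\varphi+\nabla^2\varphi_*)}2-\frac{z\cdot(\nabla\varphi-\nabla\varphi_*)}{4\pi|z|^3}\Big]\Big|\le C\|\nabla^2\varphi\|_\infty\int_{\operatorname{supp}\varphi}f\,a[f].
\end{equation}
We also use $\|a[u]\|_\infty\le C\|u\|_1^{2/3}\|u\|_\infty^{1/3}$. Call a datum \emph{regular} if it equals $u+\eps e^{-|v|^2}$ with $0\le u\in C_c^\infty$ and $\eps>0$.

\begin{theorem}[\cite{GS}]\label{thm:GS}
A regular datum has a global Schwartz class solution. Also, every smooth, positive, even $F$ on $S^2$ satisfies, with $b_k=(e_k\times\sigma)\cdot\nabla_\sigma$,
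\begin{equation}\label{eq:sphere}
\sum_k\int_{S^2}F|\nabla_\sigma b_k\log F|^2\ge\frac{19}4\sum_k\int_{S^2}F(b_k\log F)^2 .
\end{equation}
\end{theorem}

These solutions are Schwartz up to $t=0$ by the local theory \cite{HST}. They conserve mass and energy, and their entropy decreases. By the maximum principle, $f(0)\le K_0$ implies $f(t)\le2K_0$ for $t\le1/(2K_0)$.

\begin{theorem}[\cite{F}]\label{thm:F}
Two weak solutions in $L^\infty(0,T;L^1_2)\cap L^1(0,T;L^\infty)$ with the same datum coincide.
\end{theorem}

We use the following standard compactness. Consider solutions with mass bounded below, and with uniform bounds in $L^1_2$ and of the form \eqref{eq:global}. Then $A[f]$ is locally uniformly elliptic for $t>0$, so by interior parabolic regularity a subsequence converges locally smoothly to a solution. By \eqref{eq:weak}, $|\int\varphi(f(t)-f(0))|\le C_\varphi t^{2/3}$ for $t\le1$. Hence the data pass to the limit as well.

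Fix $\mu\in\cM$. The function $P_r\mu(x)$ decreases in $r$, while $rP_r\mu(x)$ increases. Also $P_r\mu(y)\le(1+|x-y|/r)P_r\mu(x)$. Define the \emph{diffusion length} $R=R(t,x)$ by
\[
R^2=t\,P_R\mu(x).
\]
For $\lambda\ge1$ and $\kappa(x,y)=1+|x-y|/R(t,x)$, the preceding properties give
\begin{equation}\label{eq:R}
\lambda^{1/3}\le\frac{R(\lambda t,x)}{R(t,x)}\le\lambda^{1/2},\qquad \kappa(x,y)^{-1/2}\le\frac{R(t,y)}{R(t,x)}\le\kappa(x,y)^{1/2}.
\end{equation}
In particular $R(t,\cdot)$ is $\frac12$-Lipschitz, and
\begin{equation}\label{eq:kappa}
\kappa(y,x)\le\kappa(x,y)^{3/2},\qquad\kappa(x,y')\le\kappa(x,y)\kappa(y,y').
\end{equation}
By Vitali's lemma and \eqref{eq:R}, $\R^3$ has a cover by balls $B_i=B_{R(t,x_i)}(x_i)$ whose dilates by any fixed factor have bounded overlap. We call it a \emph{standard cover}. Finally set
\[
N_r\mu(x)=-r\partial_rP_r\mu(x)=\int\frac{r^2\,d\mu(v)}{(r^2+|v-x|^2)^{3/2}},\qquad\vartheta(x,r)=\frac{N_r\mu(x)}{P_r\mu(x)},\qquad\Theta(t,x)=\vartheta(x,R(t,x)).
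\]
The quantities $P_r,N_r,\vartheta$ change by a bounded factor if $r$ does, or if $x$ moves by $O(r)$.

For a nondecreasing $\omega\ge1$, let $\cH(\omega,K)$ be the set of $\mu\in\cM$ with
\[
P_r\mu(x)\le\omega(s/r)\big(P_s\mu(x)+Ks^2\big)\qquad\text{for all }x\in\R^3,\ 0<r\le s .
\]
This set is convex and is preserved by mollification.

\begin{lemma}\label{lem:H}
{\rm(a)} Condition \eqref{eq:N} implies $\mu\in\cH(\omega,K)$ with $\omega(\lambda)=2\lambda^{1-1/(12M)}$.

{\rm(b)} Condition \eqref{eq:U} implies $\mu\in\cH(\omega,K)$ with $\omega(\lambda)=CM\lambda^\delta\log(e\lambda)$.

{\rm(c)} Let $\nu\in\cH(\omega,K)$ be smooth and bounded, and let $\chi$ be a cutoff equal to $1$ near $0$. Then the regular data $\nu^n=\chi(v/n)\nu+n^{-1}e^{-|v|^2}$ belong to $\cH(4\omega,K)$ for large $n$.
\end{lemma}

\begin{proof}
(a) Let $I_r$ be the integral in \eqref{eq:N}. Then $P_r\mu\le Kr^2+2MI_r$ and $P_r\mu-N_r\mu\ge I_r/3$. For $r\le R(1/(2K),x)$ we have $Kr^2\le P_r\mu/2$, so $\vartheta\le1-1/(12M)$. Integrate this in $\log r$, and use $P_r\mu\le2Kr^2$ for larger $r$.

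(b) Sum \eqref{eq:U} over the dyadic radii between $r$ and $s$.

(c) Splitting the integral at $|v-x|=\brak x/2$ gives, for $u\ge0$,
\[
(\brak x+r)P_ru(x)\le C\big(\|u\|_1+\|u\|_\infty^{1/3}\|u\|_{L^1_2}^{2/3}\big).
\]
Take $u=|\nu^n-\nu|$. Since $(\brak x+r)P_r\nu(x)\ge c$, we get $P_r\nu^n/P_r\nu\to1$ uniformly in $x$ and $r$.
\end{proof}

\section{Local regularity estimates}\label{sec:local}

\subsection{An $\eps$-regularity criterion in terms of mass}
Suppose that a solution satisfies, for $0<t\le\tau\le1$,
\begin{equation}\label{eq:L}
\int\frac{f(t,v)}{\brak v}\,dv\le\Lambda,\qquad\int_{|v|>8}\frac{f(t,v)}{|v|}\,dv\ge\frac1\Lambda .
\end{equation}
This gives no lower bound on the smallest eigenvalue of $A[f]$.

\begin{proposition}\label{prop:eps}
Assume \eqref{eq:L}. Then:
\begin{enumerate}
\item[(a)] $\displaystyle\int_0^\tau\|a[f]\|_{L^\infty(B_1)}\,dt\le C(\Lambda)\tau^{1/8}$.
\item[(b)] $\displaystyle\sup_{\tau/2<t\le\tau}\int_{B_2}f\log_+f+\int_{\tau/2}^\tau\int_{B_2\cap\{f>1\}}\frac{A[\min(f,1)]\nabla f\cdot\nabla f}f\le C(\Lambda,\tau)$.
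\item[(c)] For $k\in(0,1]$ there is $\eps=\eps(\Lambda,\tau,k)>0$ such that $\sup_t\int_{B_3}f\le\eps$ implies $f\le k$ on $(\tau/2,\tau]\times B_2$.
\end{enumerate}
\end{proposition}

The distant mass diffuses in two directions, and the set $\{f>k\}$ supplies the third. The next lemma, proved in Appendix \ref{app}, quantifies this. Put $f_\flat=f\one_{|v|>8}+\min(f,k)\one_{|v|\le8}$.

\begin{lemma}\label{lem:sob}
Assume \eqref{eq:L}. If $\zeta\ge0$ is Lipschitz and $\{\zeta>0\}\subset B_3\cap\{f>k\}$, then
\[
\|\zeta\|_{L^{10/3}}^2\le C(\Lambda,k)\int A[f_\flat]\nabla\zeta\cdot\nabla\zeta .
\]
\end{lemma}

We now prove Proposition \ref{prop:eps}.

\step{Step 1: A local entropy inequality}
For $0<k\le1$ set $g=(f-k)_+$ and
\begin{gather*}
\tilde g=(f-\tfrac k2)\one_{f>k},\qquad\ell=\log(1+2g/k),\qquad\phi_k=\tilde g\ell-g,\\
\zeta_k=\sqrt{g+k/2}-\sqrt{k/2},\qquad G_k=f(1+\ell^2)\one_{f>k}.
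\end{gather*}
Then $d\phi_k/df=\ell$ and $\zeta_k^2\le\phi_k\le G_k$. Let $\eta$ be a cutoff supported in $B_3$, and let $X=\nabla(\eta\ell)$. Since $\tilde g\nabla\ell=\nabla g$,
\[
\tilde gX=\nabla(\eta g)+\phi_k\nabla\eta,\qquad\tilde g\nabla(\eta^2\ell)=\nabla(\eta^2g)+\phi_k\nabla\eta^2 .
\]
Testing \eqref{eq:landau} with $\eta^2\ell$ gives
\[
\frac d{dt}\int\eta^2\phi_k=-\int\tilde g\,AX\cdot X+\int\tilde g\ell^2A\nabla\eta\cdot\nabla\eta+\int\eta^2f\big(g+\tfrac k2\ell\big)+2\int\eta\phi_k\nabla\eta\cdot\nabla a .
\]
The matrix $\mathsf a$ and its Fourier transform $\xi\otimes\xi/|\xi|^4$ are both nonnegative. Therefore
\[
\int\tilde g\,A[\tilde g\one_{B_3}]X\cdot X\ge\iint\mathsf a\,(\tilde gX)\cdot(\tilde gX)_*\ge\int\eta^2g^2+2\int\phi_k\nabla\eta\cdot\nabla a[\eta g].
\]
Note that $fg-g^2=kg$ and $f-\tilde g\one_{B_3}\ge f_\flat/2$. Moreover
\[
|\eta\nabla a[f]-\nabla a[\eta g]|\le\|\nabla\eta\|_\infty a[f]+C,\qquad\big|\nabla(\eta\zeta_k)-\tfrac12\sqrt{\tilde g}\,X\big|^2\le CG_k|\nabla\eta|^2 .
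\]
Combining these facts,
\[
\frac d{dt}\int\eta^2\phi_k+c\int A[f_\flat]\nabla(\eta\zeta_k)\cdot\nabla(\eta\zeta_k)\le C(1+\|\nabla\eta\|_\infty^2)\int_{\operatorname{supp}\eta}G_k(1+a[f]).
\]
Fix $t\le\tau$. For $2\le\rho\le3$ let $J_\rho=(t(4-\rho)/4,t]$ and
\[
Y_k(\rho)=\sup_{J_\rho}\int_{B_\rho}\phi_k+\int_{J_\rho}\Big(\|\zeta_k^2\|_{L^{5/3}(B_\rho)}+\int_{B_\rho}A[f_\flat]\nabla\zeta_k\cdot\nabla\zeta_k\Big).
\]
Let $\rho'=\rho+d\le3$, and take $\eta=1$ on $B_\rho$ with support in $B_{\rho+d/2}$. There $a[f]\le a[g\one_{B_{\rho'}}]+C/d$. A time cutoff, Lemma \ref{lem:sob} and the Hardy-Littlewood-Sobolev inequality give
\begin{equation}\label{eq:cacc}
Y_k(\rho)\le C(\Lambda,k)\,d^{-3}\int_{J_{\rho'}}\Big(t^{-1}\|G_k\|_{L^1(B_{\rho'})}+\|G_k\|_{L^{6/5}(B_{\rho'})}^2\Big).
\end{equation}

\step{Step 2: Bounds without smallness}
We use the interpolation inequality
\begin{equation}\label{eq:interp}
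\int u^q\le\|u\|_1^{(5-3q)/2}\|u\|_{5/3}^{5(q-1)/2},\qquad1\le q\le5/3 .
\end{equation}
Since $G_k\le C(k)f^{61/60}$, on $B_{\rho'}$ we have
\begin{equation}\label{eq:G}
\|G_k\|_1\le C\|f\|_1^{39/40}\|f\|_{5/3}^{1/24},\qquad\|G_k\|_{6/5}^2\le C\|f\|_1^{67/60}\|f\|_{5/3}^{11/12}.
\end{equation}
Take $k=1$, so that $f\le C(1+\zeta_1^2)$. Then \eqref{eq:cacc} yields
\[
Y_1(\rho)\le Cd^{-3}\big[(1+Y_1(\rho')/t)^{1/24}+(1+Y_1(\rho'))^{11/12}\big]\le\tfrac12Y_1(\rho')+Cd^{-36}t^{-1/23}.
\]
As $Y_1(3)<\infty$, the usual iteration over radii gives $Y_1(5/2)\le Ct^{-1/23}$. This proves (b). On $B_1$ we have $a[f]\le C+C\|f\|_{L^{5/3}(B_2)}^{5/6}$. By H\"older's inequality, $\int_{t/2}^t\|a[f]\|_{L^\infty(B_1)}\le Ct^{3/23}$. Summing over dyadic $t$ proves (a).

\step{Step 3: De Giorgi iteration}
Let $t=\tau$, $k_n=k(1-2^{-n-1})$, $\rho_n=2+2^{-n-2}$ and $y_n=Y_{k_n}(\rho_n)$. Constants may now depend on $\tau$ and $k$. On $\{f>k_{n+1}\}$ we have $\zeta_{k_n}^2\ge c4^{-n}f$. Hence $G_{k_{n+1}}\le C^{n+1}(\zeta_{k_n}^2)^{31/30}$. By \eqref{eq:interp} with $q=31/25$,
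\[
\int_{J_{\rho_n}}\|G_{k_{n+1}}\|_{L^{6/5}(B_{\rho_n})}^2\le C^{n+1}y_n^{31/15}.
\]
So \eqref{eq:cacc} gives $y_{n+1}\le C^{n+1}(y_n^{31/30}+y_n^{31/15})$. By \eqref{eq:cacc}, \eqref{eq:G} and Step 2, $y_0\le C\eps^{39/40}$. For small $\eps$ we get $y_n\to0$, which is (c). \qed

\subsection{Regularity inside a regular shell}

\begin{proposition}\label{prop:shell}
Let $\Lambda\ge1$ and let $\cC\subset B_\Lambda$ be open. Suppose that a solution satisfies, for $0<t\le1$,
\[
\int\frac f{\brak v}\le\Lambda,\qquad\int_{B_\Lambda}\min(f,1)\ge\frac1\Lambda,\qquad f\le\Lambda\ \text{ on }\{\operatorname{dist}(\cdot,\partial\cC)<1/\Lambda\}.
\]
Then $f(1,\cdot)\le C(\Lambda)$ on $\cC$.
\end{proposition}

\step{Step 1: The Fisher information is integrable in time}
Let $B=B_{20\Lambda}$ and $\xi=\nabla\log f$. A fixed part of the mass of $\min(f,1)\one_{B_\Lambda}$ lies outside any sufficiently thin tube. Hence $A[\min(f,1)]\ge c$ on $2B$. For the same reason, $f(t,x+r_0v)$ satisfies \eqref{eq:L} for $x\in B$, with a small $r_0(\Lambda)$ and a new constant. Proposition \ref{prop:eps}(b) thus bounds the part of
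\begin{equation}\label{eq:L1fisher}
\int_{1/2}^1\int_Bf|\xi|^2\le C
\end{equation}
where $f>1$. For the remaining part, note that $u=1-e^{-\sqrt f}$ satisfies $\partial_tu\ge A:\nabla^2u+c\one_{f\le1}fA\xi\cdot\xi$. Integrate against a cutoff $\eta$. The term
\[
\int\eta A:\nabla^2u=\int u\,(A:\nabla^2\eta+2\nabla a\cdot\nabla\eta-f\eta)
\]
is bounded, because $a$, $\nabla a$ and $f$ are bounded in $L^1_{loc}$. This proves \eqref{eq:L1fisher}.

\step{Step 2: A localized Fisher inequality}
Let $\chi$ be a mollification of $\one_\cC$ at radius $1/(4\Lambda)$. We claim that
\begin{equation}\label{eq:fisher}
\frac d{dt}\int\chi f|\xi|^2\le C\int_Bf(1+|\xi|^2).
\end{equation}
Let $X$ be a divergence free vector field, $\mathsf g$ a symmetric matrix field, and $\cL_X\mathsf g=X\mathsf g-(DX)\mathsf g-\mathsf g(DX)^T$. For $F>0$ put $\Xi=\nabla\log F$ and $V=\nabla(X\log F)$. The variation of $\int F\,\mathsf g\Xi\cdot\Xi$ in the direction $X^2F$ is
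\begin{equation}\label{eq:lie}
\int\big(2\mathsf g\Xi\cdot\nabla X^2F-(\mathsf g\Xi\cdot\Xi)X^2F\big)=-2\int F\,\mathsf gV\cdot V+\int F(\cL_X^2\mathsf g)\Xi\cdot\Xi ;
\end{equation}
compare \cite[Section 2]{Xu}. To see this, regard $\Xi$ as a one-form, so that $V=\cL_X\Xi$. After integrating by parts along $X$, the left side becomes
\[
\int F\big[2\mathsf g\Xi\cdot\cL_XV-4X(\mathsf g\Xi\cdot V)+X^2(\mathsf g\Xi\cdot\Xi)\big].
\]
The Leibniz rule then gives \eqref{eq:lie}.

Split $\mathsf a=\omega_1^2\mathsf a+\omega_2^2\mathsf a$ with smooth radial $\omega_i$, where $\omega_1=1$ for $|z|\le4\Lambda$ and $\omega_1=0$ for $|z|\ge5\Lambda$. Write $\beta_k=(8\pi|z|^3)^{-1/2}e_k\times z$, so that $\mathsf a=\sum_k\beta_k\otimes\beta_k$.

The far part of $Q(f,f)$ is $\int f_*\sum_k(\omega_2\beta_k\cdot\nabla_v)^2f\,dv_*-\nabla\cdot(bf)$, with $\|b\|_{C^2(B)}\le C$. Apply \eqref{eq:lie} with $\mathsf g=\chi\,\mathrm{Id}$ and $X=\omega_2\beta_k\cdot\nabla_v$, for which $|\cL_X^2\mathsf g|\le C/\brak{v_*}$. The drift contributes
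\[
\int f\big(|\xi|^2b\cdot\nabla\chi-2\chi\,Db\,\xi\cdot\xi-2\chi\,\xi\cdot\nabla\operatorname{div}b\big).
\]
Both contributions are bounded by the right side of \eqref{eq:fisher}.

The near part is $\int\sum_kX_k^2F\,dv_*$, where $F=ff_*$ and $X_k=\omega_1\beta_k\cdot(\nabla_v-\nabla_{v_*})$. Since $F$ is even in $z$, we have $\sum_kX_k^2F\in W^{1,1}_{loc}(\R^6)$. By symmetry, the near part contributes half the left side of \eqref{eq:lie}, summed over $k$, with $\mathsf g=\operatorname{diag}(\chi(v)\mathrm{Id},\chi(v_*)\mathrm{Id})$. The fields $X_k$ preserve $v+v_*$ and $|z|$. So \eqref{eq:lie} holds on each collision sphere separately.

Let $\chi_0$ be the minimum of $\chi$ on the sphere with diameter $[v,v_*]$, and write $\mathsf g=\chi_0\mathrm{Id}+\mathsf g_1$. Then $X_k\chi_0=0$. Where $\chi_0\neq0$ we have $\omega_1=1$, and a direct computation gives $\cL_{X_k}^2\mathrm{Id}=9|z|^{-2}X_k\otimes X_k$. Also $|\nabla_{v,v_*}u|^2\ge2|z|^{-2}|\nabla_\sigma u|^2$, where $\sigma=z/|z|$. By \eqref{eq:sphere}, the term $\chi_0\mathrm{Id}$ contributes at most $(9-19)\chi_0|z|^{-2}\sum_k\int F(X_k\log F)^2\le0$ on each sphere. This is the argument of \cite{GS}.

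Since $\mathsf g_1\ge0$, only the last term of \eqref{eq:lie} remains. From $|\mathsf g_1|\le C|z|$ we get $|\cL_{X_k}^2\mathsf g_1|\le C|z|^{-2}$, with support in $B\times B$. This quantity vanishes if $\chi$ is constant on the sphere. So for $|z|<1/(4\Lambda)$ it is supported where $f,f_*\le\Lambda$. Since $|z|^{-2}$ is locally integrable, \eqref{eq:fisher} follows.

\step{Step 3: Conclusion}
By \eqref{eq:L1fisher} and \eqref{eq:fisher}, $\int\chi f|\xi|^2\le C$ on $[3/4,1]$. By Sobolev's inequality, $f$ is bounded in $L^\infty_tL^3_v$ on the $1/\Lambda$-neighborhood of $\cC$. On a smaller neighborhood, $A$ is then bounded and elliptic, and $\nabla a$ is bounded in $L^\infty_tL^q_v$ for every $q<\infty$. Local boundedness for linear parabolic equations \cite[Chapter III]{LSU} finishes the proof. \qed

\section{The smoothing theory}\label{sec:rate}

\subsection{A priori estimates}

\begin{proposition}\label{prop:apriori}
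Let $\mu\in\cH(\omega,K)$, and suppose that $\omega(\lambda)\le\lambda/76$ for some $\lambda$. There are $C$ and $c\le1$, depending only on $\lambda$, such that every solution with datum $\mu$ satisfies the following for $t\le T:=c/K$, with $R=R(t,x)$.
\begin{enumerate}
\item[(a)] $\|f(t)\|_{L^\infty}\le C/t$.
\item[(b)] For $k\in(0,1]$ there is $\eta=\eta(k,\lambda)>0$ such that $\Theta(t,x)\le\eta$ implies $f\le k/t$ on $(t/2,t]\times B_{2R}(x)$.
\item[(c)] $C^{-1}\le P_rf(t)(x)/P_{\max(r,R)}\mu(x)\le C$ for all $r>0$. Also $a[f(t)](x)\le CR^2/t$ and $N_Rf(t)(x)\le C\Theta(t,x)R^2/t$.
\item[(d)] $f(t)\in\cH(C\omega,K)$.
\end{enumerate}
\end{proposition}

Let $L_0=L_0(\lambda)$ be large and $c=(\lambda^3L_0)^{-1}$. Fix $t\le T$, and write $\rho(x)=R(L_0t,x)$ and $f(0)=\mu$.

\step{Step 1: Persistence of the potentials}
We claim that
\begin{equation}\label{eq:boot}
\frac12\le\frac{P_rf(s)(x)}{P_r\mu(x)}\le2\qquad\text{for }0\le s\le t,\ x\in\R^3,\ r\ge\rho(x),
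\end{equation}
and that the same holds with $N_r$ in place of $P_r$.

The ratio in \eqref{eq:boot} is continuous in $s$, uniformly in $(x,r)$. On compact sets of $(x,r)$ this follows from narrow continuity. Now let $D=(r^2+|x|^2)^{1/2}\to\infty$. Then $r\gtrsim D^{-1/2}$, while the mass outside $B_{D/2}$ is $O(D^{-2})$. Hence $D\,P_rf(s)(x)-\int f(s)\to0$ uniformly in $s$. It therefore suffices to assume \eqref{eq:boot} on $[0,t_*]$ and to improve it.

By \eqref{eq:R}, $\lambda\rho\le R(1/K,x)$, that is, $K(\lambda\rho)^2\le P_{\lambda\rho}\mu$. So $P_{\lambda\rho}\mu\ge38P_\rho\mu/\lambda$, and
\[
\int_{|v-x|>8\rho}\frac{f(s,v)}{|v-x|}\,dv\ge P_{\lambda\rho}f(s)(x)-\frac9\lambda P_\rho f(s)(x)\ge\frac{P_\rho\mu(x)}\lambda .
\]
Thus, for every $x$, the solution
\begin{equation}\label{eq:rescale}
L_0t\,f(L_0ts,\,x+\rho(x)v)
\end{equation}
satisfies \eqref{eq:L} with $\Lambda=\lambda$ and $\tau\le1/L_0$. Take a standard cover $B_i=B_{\rho(x_i)}(x_i)$. Proposition \ref{prop:eps}(a) gives
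\[
\int_0^{t_*}\|a[f]\|_{L^\infty(B_i)}\le\eps\rho(x_i)^2,\qquad\eps=CL_0^{-1/8}.
\]
Let $m_i=\sup_{s\le t_*}\int_{B_i}f(s)$, a bounded sequence. By \eqref{eq:weak},
\[
m_i\le\mu(2B_i)+C\eps\sum_{j:\,B_j\cap2B_i\ne\emptyset}m_j .
\]
The sum has a bounded number of terms. For small $\eps$, iteration therefore bounds $(m_i)$ by a convergent Neumann series applied to $(\mu(2B_i))$.

Let $p(v)=(r^2+|v-x|^2)^{-n/2}$ with $n\in\{1,3\}$ and $r\ge\rho(x)$. Since $\rho(v)^2\le C(r^2+|v-x|^2)$, the function $p$ varies by a bounded factor on each $2B_i$. Summing the Neumann series against $p$ gives $\sum_ip(x_i)m_i\le C\int p\,d\mu$. Now apply \eqref{eq:weak} to a dyadic decomposition of $p$:
\[
\Big|\int pf(s)-\int p\,d\mu\Big|\le C\int_0^{t_*}\!\!\int\frac{p\,f\,a[f]}{r^2+|v-x|^2}\le C\eps\sum_ip(x_i)m_i\le C\eps\int p\,d\mu .
\]
Choosing $L_0$ so that $C\eps\le1/4$ proves the claim.

The mass of \eqref{eq:rescale} in $B_3$ is now at most $CN_\rho\mu(x)/P_\rho\mu(x)\le C\Theta(t,x)$. So (b) follows from Proposition \ref{prop:eps}(c).

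\step{Step 2: Clusters of concentration are bounded}
Write $R(y)=R(t,y)$. Call $x$ \emph{bad} if $\Theta(t,x)>\eta(1,\lambda)$, and let $U$ be the union of the balls $B_{R(x)}(x)$ over bad $x$. Then $\Theta\ge c$ on $U$. Every measure $\nu$ satisfies $N_r\nu(y)\le\nu(B_{Lr}(y))/r+L^{-2}P_r\nu(y)$. With Step 1, this gives $L=L(\lambda)$ such that
\begin{equation}\label{eq:masslow}
\int_{B_{LR(y)}(y)}f(s)\ge cR(y)^3/t\qquad\text{for }y\in U,\ 0\le s\le t .
\end{equation}
Let $x_0$ be bad, $R_0=R(x_0)$, and let $\cC$ be the component of $U$ containing $x_0$. We claim that $\cC\subset B_{DR_0}(x_0)$ for some $D=D(\lambda)$.

Otherwise there is a path $\Gamma\subset\cC$ from $x_0$ to its first exit from this ball. Put $d(y)=DR_0-|y-x_0|$, and let $y\in\Gamma$ maximize $d/R$. Then $d(y)\ge DR(y)$, and $R\ge R(y)/2$ on $\Gamma\cap\overline B_{d(y)/2}(y)$.

Let $CR(y)\le r\le DR(y)/4$. Consider the balls $B_{LR(y')}(y')$ with $y'\in\Gamma$ and $r\le|y'-y|\le2r$. By \eqref{eq:R} their radii are at most $r/2$. By Vitali's lemma, a disjoint subfamily has radii summing to at least $r/10$. So \eqref{eq:masslow} gives
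\[
\mu(\{r/2\le|v-y|\le3r\})\ge c\,rR(y)^2/t .
\]
Summing over dyadic $r$, we find $R(y)^2/t=P_{R(y)}\mu(y)\ge c(\log D-C)R(y)^2/t$. This is false for large $D$.

\step{Step 3: Conclusion}
Points within $cR_0$ of $\partial\cC$ are not bad, so $f\le1/t$ there during $(t/2,t]$. Consider $\hat f(s,v)=\frac t2f(\frac t2(1+s),x_0+R_0v)$ for $0<s\le1$. By \eqref{eq:boot}, $\int\hat f/\brak v\le C$. By \eqref{eq:masslow}, $\int_{B_L}\hat f\ge c$. Proposition \ref{prop:eps}(b), applied to \eqref{eq:rescale} at boundedly many points, gives $\int_{B_L}\hat f\log_+\hat f\le C$. Hence $\int_{B_L}\min(\hat f,1)\ge c$.

Proposition \ref{prop:shell} now gives $f(t,x_0)\le C/t$. Together with (b), this proves (a). Part (c) follows from Step 1 and the bound $P_rf\le CP_Rf+CR^2\|f\|_\infty$ for $r\le R$. Part (d) follows from (c), because $KR^2\le P_R\mu$. \qed

\subsection{Construction of solutions}\label{sec:construct}
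Let $\mu\in\cH(\omega,K)$ with $\omega(\lambda)=o(\lambda)$. By Lemma \ref{lem:H}, this covers \eqref{eq:N} and \eqref{eq:U}. Mollification and Lemma \ref{lem:H}(c) give regular data $\mu_n\to\mu$ in $\cH(4\omega,K)$ with bounded energy. Their solutions satisfy $f_n\le C/t$ on $(0,T]$. By scaling, assume $T=2$.

For $t_0\ge0$ and large $|x|$, conservation of mass and energy shows that $f_n(t_0+s,x+|x|^{-1/2}v)$ satisfies \eqref{eq:L} uniformly. Its mass in $B_3$ is $O(|x|^{-1/2})$. By Proposition \ref{prop:eps}(c), $f_n\le1$ outside a fixed ball for $t>1/2$.

For $t\ge1$ the entropy is bounded above, so $\int_{B_\Lambda}\min(f_n,1)\ge1/\Lambda$ for a fixed $\Lambda$. Apply Proposition \ref{prop:shell} on $(t-1,t]$, with $\cC$ a large ball. It gives $f_n\le C$ for all $t\ge2$. By compactness we obtain a global solution with datum $\mu$ that satisfies \eqref{eq:global}. Together with Proposition \ref{prop:apriori}, this proves all of Theorem \ref{thm:rate} except (i)$\Rightarrow$(ii).

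A bounded $\nu\in\cM$ satisfies \eqref{eq:N}, and the solution just built is bounded up to $t=0$. We denote it by $S_t\nu$. By compactness and Theorem \ref{thm:F},
\begin{equation}\label{eq:cont}
S_t\nu_n\to S_t\nu\ \text{ locally uniformly for }t>0,\quad\text{if }\nu_n\rightharpoonup\nu\in\cM\text{ with }\nu_n\text{ bounded in }L^1_2\cap L^\infty .
\end{equation}

\subsection{Necessity of the condition}
Suppose that $f\le\Lambda/t$ for small $t$, and that \eqref{eq:N} with $M=K=n$ fails on a ball $B_{r_n}(x_n)$ of mass $m_n$. Put
\[
\rho_n=n^{1/6}r_n,\qquad\theta_n=\rho_n^3/m_n\le n^{-1/2},\qquad f_n(s,v)=\theta_nf(\theta_ns,x_n+\rho_nv).
\]
Then $f_n\le\Lambda/s$ on $(0,1]$ for large $n$. Its datum is a unit mass in $B_{n^{-1/6}}$ plus a measure $\nu_n$ with $\int|v|^{-1}d\nu_n\le n^{-5/6}$.

Fix $r\ge1$ and let $y(s)=r^{-2}P_rf_n(s)(0)$, so that $y(0)\to r^{-3}$. With $D=(r^2+|v|^2)^{1/2}$ we have $P_Df_n(v)\le2r^2y$. Splitting $a[f_n](v)$ at distance $D$ gives $D^{-2}a[f_n](v)\le C(y+s^{-1/3}y^{2/3})$. By \eqref{eq:weak} and a dyadic decomposition,
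\[
|y'|\le Cy\,(y+s^{-1/3}y^{2/3}).
\]
So there is $s_0>0$, independent of $r$, such that for each $r\ge1$ and all large $n$,
\begin{equation}\label{eq:atom}
\frac1{2r}\le P_rf_n(s)(0)\le\frac2r\qquad\text{for }0\le s\le s_0 .
\end{equation}
In particular, for large $n$ the mass of $f_n$ in any fixed ball is at most $3$.

Let $0\le\varphi\in C_c^\infty(B_2)$ equal $|v|^2$ on $B_1$, and set $\varphi_L=L^2\varphi(\cdot/L)$. For $\varphi_L$, the bracket in \eqref{eq:weak} is $O(1/|z|)$. It vanishes if both velocities are in $B_L$, or if both are outside $B_{2L}$. Hence
\[
\frac d{ds}\int\varphi_Lf_n\le Cs^{-1/3}\int_{B_{4L}\setminus B_L}f_n+\frac CL .
\]
Fix a large integer $J$ and average over $L=4^j$, $J\le j<2J$. For large $n$, one of these $L$ satisfies $\int_{B_L}|v|^2f_n(s_0)\le C/J$. As $f_n(s_0)\le\Lambda/s_0$, this forces $\int_{B_L}f_n(s_0)\le CJ^{-3/5}$. Therefore
\[
P_1f_n(s_0)(0)\le CJ^{-3/5}+\sqrt2\,P_Lf_n(s_0)(0)\le CJ^{-3/5}+3\cdot4^{-J}.
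\]
This contradicts \eqref{eq:atom}, and Theorem \ref{thm:rate} is proved. \qed

\section{The uniqueness theory}\label{sec:unique}

In this section $\omega(\lambda)=M\lambda^\delta\log(e\lambda)$, with $\delta\le1/8$ and $K\ge1$. The constants of Proposition \ref{prop:apriori} then depend only on $M$, and $T=c(M)/K\le1$.

\subsection{A weight that counts concentration scales}

\begin{lemma}\label{lem:weight}
Given $M,V\ge1$ and $\eta,\alpha\in(0,1)$, the following holds for all sufficiently small $\delta$. For $\mu\in\cH(\omega,K)$ there is $\Phi$ on $(0,T]\times\R^3$, locally Lipschitz and compactly supported in $x$ at each time, such that
\[
-t\partial_t\Phi\ge V\one_{\Theta>\eta},\qquad|\Phi(t,x)-\Phi(t,y)|\le\alpha\log\kappa(x,y),\qquad0\le\Phi\le C+\alpha\log\frac Tt .
\]
The threshold for $\delta$ and the constant $C$ depend only on $M,V,\eta,\alpha$.
\end{lemma}

\step{Step 1: Definition}
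Let $t_j=2^{-j}T$, $R_j=R(t_j,\cdot)$ and $d_j(x,y)=\log(1+|x-y|/R_j(x))$. Let $\mathcal B_j$ be the set of $x$ with $\Theta(t,x)>\eta$ for some $t\in[t_{j+1},t_j]$. This set is bounded: for large $|x|$ we have $R\sim|x|^{-1/2}$, and finite energy gives $\Theta=O(|x|^{-1/2})$. Define
\[
\Phi_0=0,\qquad\Phi_{j+1}(x)=\sup_y\Big[\Phi_j(y)+V\one_{\mathcal B_j}(y)-\frac\alpha2d_j(y,x)\Big].
\]
Set $\Phi(t_j)=\Phi_j$ and interpolate linearly in $\log t$. Each $\Phi_j$ has compact support. The choice $y=x$ gives the first inequality, and \eqref{eq:kappa} gives the second.

The value $\Phi_n(x)$ is the supremum of $Vb-\frac\alpha2\sum_{j<n}\gamma_j$ over paths $x_0,\dots,x_n=x$, where
\[
b=\#\{j<n:x_j\in\mathcal B_j\},\qquad\gamma_j=d_j(x_j,x_{j+1}).
\]
Only paths with $\sum\gamma_j\le Hn$ matter, where $H=2V/\alpha$. It remains to show, for any given $\eps>0$ and small $\delta$, that such paths satisfy
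\begin{equation}\label{eq:count}
b\le C+(2+42H)\eps n .
\end{equation}

\step{Step 2: Counting in one block}
Fix $h\ge1$ and a block of indices $j_0\le j<j_0+m\le n$. Let $\bar x=x_{j_0+m}$ and $u_j=|x_j-\bar x|/R_j(\bar x)$. By \eqref{eq:R} and then Young's inequality,
\[
u_j\le2^{-1/3}u_{j+1}+e^{\gamma_j}(1+u_j)^{1/2},\qquad\text{so}\qquad u_j\le\tfrac9{10}u_{j+1}+3e^{2\gamma_j}.
\]
Call $j$ \emph{hidden} if $\gamma_i>h+(i-j)/40$ for some $i\ge j$ in the block. An index $i$ with $\gamma_i>h$ hides at most $\min(41\gamma_i,m)$ indices.

If $j$ is not hidden, then $u_j\le60e^{2h}$. If also $x_j\in\mathcal B_j$, it follows that $\vartheta(\bar x,r)\ge c(\eta,h)$ for $R_{j+1}(\bar x)\le r\le R_j(\bar x)$. These intervals have logarithmic length at least $\frac13\log2$. On the other hand, $KR_{j_0}^2\le P_{R_{j_0}}\mu$, so at $\bar x$ we have
\[
\int_{R_{j_0+m}}^{R_{j_0}}\vartheta\,\frac{dr}r=\log\frac{P_{R_{j_0+m}}\mu}{P_{R_{j_0}}\mu}\le\log\big(2\omega(2^m)\big).
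\]
Summing over consecutive blocks, with $C_h=C(h,\eta,M)$,
\begin{equation}\label{eq:block}
b\le m+C_h\Big(\delta+\frac{\log(em)}m\Big)n+\sum_{\gamma_i>h}\min(41\gamma_i,m).
\end{equation}

\step{Step 3: Choice of the block length}
Set $h_1=1$. Given $h_k$, choose $m_k$ with $C_{h_k}\log(em_k)\le\eps m_k$, and put $h_{k+1}=h_k+m_k/\eps$. Require $C_{h_k}\delta\le\eps$ for all $k\le\lceil1/\eps\rceil$. For one of these $k$, the numbers $\gamma_i\in(h_k,h_{k+1}]$ sum to at most $\eps Hn$. Each $\gamma_i>h_{k+1}$ satisfies $m_k\le\eps\gamma_i$. So \eqref{eq:block} with $(h,m)=(h_k,m_k)$ gives \eqref{eq:count}. \qed

\subsection{The linearized equation}
Let $f$ be the solution with a regular datum $\mu\in\cH(\omega,K)$. The adjoint of $h\mapsto Q(f,h)+Q(h,f)$ is
\[
\mathcal A\psi=A:\nabla^2\psi+2\nabla a\cdot\nabla\psi+\cK_{\R^3}\psi,\qquad\cK_U\psi=\mathsf a_{ij}*(\one_Uf\psi_{ij})-2\partial_ia[\one_Uf\psi_i].
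\]
Here subscripts on $\psi$ denote derivatives. Set
\[
q=\sqrt{1+f},\qquad\mathsf e=|\nabla\psi|^2,\qquad\mathsf D=A_{ij}\psi_{ik}\psi_{jk},\qquad\mathsf Z=\mathsf D+f\mathsf e,\qquad|\xi|_A^2=A\xi\cdot\xi .
\]
For a weight $w$, define
\[
\mathcal E_w(\psi)=2\int w\nabla\psi\cdot\nabla\mathcal A\psi-\int\partial_tw\,\mathsf e .
\]

\begin{proposition}\label{prop:linear}
For $\psi\in C_c^\infty$ we have $\mathcal E_q(\psi)\le C(1+\|f\|_\infty)\int q\,\mathsf e$. If $\delta\le\delta(M)$, there is $\Phi$ as in Lemma \ref{lem:weight}, with $\alpha\le1/8$ and parameters depending only on $M$, such that $w=e^{-\Phi}q$ satisfies
\[
\mathcal E_w(\psi)\le\Big(\frac1{8t}+C(M)t^{-5/8}\Big)\int w\,\mathsf e\qquad\text{for almost every }t\le T .
\]
\end{proposition}

In the proof $w=Wq$, where $W=1$ or $W=e^{-\Phi}$. The parameters of $\Phi$ are chosen in Step 4, and the constants before then do not depend on them.

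\step{Step 1: An inequality of Oleinik type}
Let
\[
\mathsf k(v)=\inf_{r>0}\Big[\sup_{B_r(v)}f+\int_{|z|>r}\frac{f(v-z)}{|z|^3}\,dz\Big],
\]
so that $f\le\mathsf k\le\|f\|_\infty$. For every $0$-homogeneous $\gamma\ge0$,
\begin{equation}\label{eq:oleinik}
\Big(\int f(v-z)\frac{\gamma(z)}{|z|^2}\,dz\Big)^2\le C\,\mathsf k(v)\int f(v-z)\frac{\gamma(z)^2}{|z|}\,dz .
\end{equation}
For $|z|>r$ this is the Cauchy-Schwarz inequality. For $|z|<r$, use $(\int_0^ru\,ds)^2\le2\|u\|_\infty\int_0^ru\,s\,ds$ on each ray, and then Cauchy-Schwarz on $S^2$.

Each term of $\partial_k\mathsf a_{ij}=-(\Pi_{ij}z_k+\Pi_{ik}z_j+\Pi_{jk}z_i)/(8\pi|z|^3)$ carries a projection in $i$ or $j$. So \eqref{eq:oleinik} gives
\begin{equation}\label{eq:ole2}
|\partial_kA_{ij}\psi_{ij}|^2\le C\mathsf k\,\mathsf D,\qquad|\nabla a|^2\le C\mathsf k\,a .
\end{equation}
Next, differentiating the kernel shows that
\begin{equation}\label{eq:T}
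\partial_{ik}a=\partial_j\mathsf T_{ikj}-\tfrac13f\delta_{ik},\qquad\mathsf T_{ikj}=-\frac{\Pi_{ij}z_k+\Pi_{jk}z_i}{8\pi|z|^3}*f .
\end{equation}
This kernel is tangential in the index $j$. Hence $|\mathsf T_{ikj}\xi_j|\le C\sqrt{\mathsf k}\,|\xi|_A$ by \eqref{eq:oleinik}.

\step{Step 2: The local terms}
We have
\[
2\nabla\psi\cdot\nabla(A:\nabla^2\psi+2\nabla a\cdot\nabla\psi)=A:\nabla^2\mathsf e+2\nabla a\cdot\nabla\mathsf e-2\mathsf D+2\psi_k\partial_kA_{ij}\psi_{ij}+4\partial_{ik}a\,\psi_i\psi_k .
\]
Also $\partial_tq\ge A:\nabla^2q+q\mathsf G$, where $\mathsf G=|\nabla\log q|_A^2$. Integration by parts gives
\[
\int W\big(qA:\nabla^2\mathsf e-\mathsf eA:\nabla^2q+2q\nabla a\cdot\nabla\mathsf e\big)=-\int A\nabla W\cdot(q\nabla\mathsf e-\mathsf e\nabla q)+\int q\,\mathsf e\,(fW-\nabla a\cdot\nabla W).
\]
By \eqref{eq:T}, $\int w\,\partial_{ik}a\,\psi_i\psi_k\le-\int\mathsf T_{ikj}\partial_j(w\psi_i\psi_k)$. Use \eqref{eq:ole2} and $|\nabla\mathsf e|_A\le2\sqrt{\mathsf{eD}}$. Apart from the good terms $-2\int w\mathsf D-\int w\,\mathsf{eG}$, all these contributions are bounded by
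\[
C\int w\big(\sqrt{\mathsf k}+\sqrt a\,|\nabla\log W|\big)\big(\sqrt{\mathsf{eD}}+\mathsf e\sqrt{\mathsf G}+\mathsf e\sqrt{\mathsf k}\big).
\]
By Young's inequality,
\begin{equation}\label{eq:localpart}
\mathcal E_w(\psi)\le-\int w\mathsf Z+\int w\,\mathsf e\,\big(C\mathsf k+Ca|\nabla\log W|^2-\partial_t\log W\big)+2\int w|\nabla\psi||\nabla\cK_{\R^3}\psi| .
\end{equation}

\step{Step 3: The nonlocal term}
The quadratic form $F\mapsto\|\nabla\mathsf a_{ij}*F_{ij}\|_2^2$ has symbol $\xi_i\xi_j\xi_k\xi_l/|\xi|^6$. Its kernel is
\[
\frac{\partial_{ijkl}|z|^3}{96\pi}=\frac{\Pi_{ij}\Pi_{kl}+\Pi_{ik}\Pi_{jl}+\Pi_{il}\Pi_{jk}}{32\pi|z|}.
\]
For $F=\one_Uf\nabla^2\psi$, the form is thus at most $C\iint_{U\times U}ff_*|\Pi\nabla^2\psi(v)|^2/|z|\le C\int_Uf\mathsf D$. The gradient of the second part of $\cK_U\psi$ is a double Riesz transform of $\one_Uf\nabla\psi$. Hence
\begin{equation}\label{eq:K}
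\|\nabla\cK_U\psi\|_2^2\le C\int_Uf\mathsf Z .
\end{equation}
In particular $\int q|\nabla\cK_{\R^3}\psi|^2\le C(1+\|f\|_\infty)\int q\mathsf Z$. With \eqref{eq:localpart}, this proves the first assertion.

Now let $W=e^{-\Phi}$, and let $E$ be a set on which $f\le k/t$, with $k\le C$. We claim that
\begin{equation}\label{eq:Kw}
\int_Ew|\nabla\cK_{\R^3}\psi|^2\le C\Big(\frac{k^{1/4}}t+\frac{\sup e^{\Phi(t)}}{\sqrt t}\Big)\int w\mathsf Z .
\end{equation}
We use $w\le1+W\sqrt f$ and $f\le Ct^{-1/2}q$. By \eqref{eq:K}, the summand $1$ gives the second term.

For the other summand, take a standard cover $B_i$ with radii $R_i$. The weight $W$ varies by a bounded factor on $2B_i$. So \eqref{eq:K} gives
\[
\sum_i\int_{E\cap B_i}W\sqrt f\,|\nabla\cK_{2B_i}\psi|^2\le\frac{Ck^{1/2}}t\int w\mathsf Z .
\]
Let $U=2^{j+1}B_i\setminus2^jB_i$ with $j\ge1$. The function $\cK_U\psi$ is biharmonic in $2^jB_i$. Interior estimates and \eqref{eq:K} give $\sup_{B_i}|\nabla\cK_U\psi|^2\le C(2^jR_i)^{-3}\int_Uf\mathsf Z$. Sum over $j$ by Cauchy-Schwarz with weights $2^{j/8}$, and use $W(v)\le\kappa(v,y)^{1/8}W(y)$ and \eqref{eq:kappa}. For $v\in B_i$ this yields
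\[
W(v)|\nabla\cK_{(2B_i)^c}\psi(v)|^2\le\frac C{\sqrt t}\int\frac{\kappa(y,v)^{3/8}}{(R(t,y)+|v-y|)^3}\,(w\mathsf Z)(y)\,dy .
\]
By Proposition \ref{prop:apriori}(c), the average of $f$ on $B_{2^jR(t,y)}(y)$ is at most $C4^{-j}/t$. Therefore
\[
\int_E\frac{\kappa(y,v)^{3/8}\sqrt{f(v)}}{(R(t,y)+|v-y|)^3}\,dv\le\frac C{\sqrt t}\sum_{j\ge0}2^{3j/8}\min(k^{1/2},2^{-j})\le\frac{Ck^{1/4}}{\sqrt t}.
\]
This proves \eqref{eq:Kw}.

\step{Step 4: Choice of parameters}
Given $k\le1$, take $\eta\le k$ as in Proposition \ref{prop:apriori}(b). By parts (b) and (c) of that proposition, $f\le k/t$ and $\mathsf k\le Ck/t$ on $\{\Theta\le\eta\}$. Everywhere, $\mathsf k\le C/t$ and $a|\nabla\Phi|^2\le C\alpha^2/t$. Apply \eqref{eq:Kw} on $\{\Theta\le\eta\}$ and on its complement. Then \eqref{eq:localpart} and Young's inequality give
\[
\mathcal E_w(\psi)\le\int w\,\mathsf e\,\Big[\frac{(C_1-V)\one_{\Theta>\eta}+C_1(k^{1/4}+\alpha^2)}t+\frac{C_1\sup e^{\Phi(t)}}{\sqrt t}\Big],\qquad C_1=C_1(M).
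\]
Take $V=C_1$. Choose $k$ and $\alpha\le1/8$ with $C_1(k^{1/4}+\alpha^2)\le1/8$. Finally take $\delta$ from Lemma \ref{lem:weight}. \qed

\subsection{Stability for bounded data}
Define
\[
\|h\|_w^2=\sup_\psi\Big(2\int h\psi-\int w|\nabla\psi|^2\Big).
\]
For $w\equiv1$ this is the squared $\dot H^{-1}$ norm. In general, $\|\operatorname{div}j\|_w^2\le\int|j|^2/w$.

\begin{proposition}\label{prop:lip}
Let $\delta\le\delta(M)$ and $K_0\ge1$. Let $\nu_0,\nu_1\in\cH(\omega,K)$ be regular data bounded by $K_0$. Then, for $t\le T$,
\[
\|S_t\nu_1-S_t\nu_0\|_{\dot H^{-1}}\le C(M)\,t^{-1/4}K_0^{1/8}\,\|\nu_1-\nu_0\|_{\sqrt{1+\nu_0+\nu_1}} .
\]
\end{proposition}

\begin{proof}
Let $\nu_\theta=(1-\theta)\nu_0+\theta\nu_1\in\cH(\omega,K)$ and $f_\theta=S_t\nu_\theta$. These solutions are uniformly bounded on $[0,T]$. They are also uniformly bounded in $H^2$. Indeed, \eqref{eq:ole2} gives
\[
(\partial_t-A:\nabla^2)|\nabla f|^2\le C\|f\|_\infty|\nabla f|^2 .
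\]
So $\nabla f$, and hence $\nabla^2A$, are bounded. The $H^2$ energy estimate then closes by another use of \eqref{eq:ole2}.

Let $f=f_\theta$ and $h=f_{\theta+1/n}-f_\theta$, so that $\partial_th=Q(f,h)+Q(h,f)+Q(h,h)$. By interpolation with $H^2$,
\[
\|Q(h,h)\|_{\dot H^{-1}}\le\|A[h]\|_6\|\nabla h\|_3+\|h\|_\infty\|\nabla a[h]\|_2\le C'\|h\|_{\dot H^{-1}}^{13/12},
\]
with $C'$ independent of $n$ and $\theta$.

Let $w$ be either weight of Proposition \ref{prop:linear}, and solve $-\nabla\cdot(w\nabla\psi)=h$. The weight is Lipschitz and bounded above and below, so $\nabla\psi\in H^1$. After one integration by parts in the local terms, $\mathcal E_w$ is continuous in this topology. So Proposition \ref{prop:linear} applies to $\psi$ by density, and
\[
\frac d{dt}\|h\|_w^2=\mathcal E_w(\psi)+2\int Q(h,h)\psi .
\]
Use $w=q$ up to $t_0=1/(2K_0)$, during which $f\le2K_0$. Use $w=e^{-\Phi}q$ afterwards. The change of weight multiplies the squared norm by at most $CK_0^{1/8}$, and so does the integrated rate $1/(8t)$. A continuity argument gives $\|h\|_{\dot H^{-1}}=O(1/n)$ uniformly in $\theta$. Since $w\le Ct^{-1/2}$, we obtain
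\[
\|h(t)\|_{\dot H^{-1}}\le Ct^{-1/4}K_0^{1/8}\,n^{-1}\|\nu_1-\nu_0\|_{\sqrt{1+\nu_\theta}}+O(n^{-13/12}).
\]
Sum over $\theta=0,\frac1n,\dots,\frac{n-1}n$ and let $n\to\infty$. The result follows because $1+\nu_\theta\ge\min(\theta,1-\theta)(1+\nu_0+\nu_1)$ and $\min(\theta,1-\theta)^{-1/4}$ is integrable.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}
Existence was shown in Section \ref{sec:construct}. Let $f$ be any solution with datum $\mu$. By Lemma \ref{lem:H}(b) and Proposition \ref{prop:apriori}(d), $\mu$ and all $f(s)$ with $s$ small lie in $\cH(\omega,K)$, once $M$ is replaced by some $M'(M)$. Choose $\delta$ and $T$ as in Proposition \ref{prop:lip} for $4M'$. Constants may now depend on $M$, $K$ and the mass.

Let $\varphi_\sigma$ be a radially decreasing mollifier, positive exactly on $B_\sigma$. By Lemma \ref{lem:H}(c) and \eqref{eq:cont}, Proposition \ref{prop:lip} extends to mollifications of elements of $\cH(\omega,K)$. For $\nu\in\cH(\omega,K)$ and $\sigma\le1$,
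\[
\|\nu*\varphi_\sigma\|_\infty\le C\sigma^{-2}\sup P_\sigma\nu\le C\sigma^{-2}\omega(1/\sigma)\le C\sigma^{-9/4}.
\]
The radial field $J$ with $\operatorname{div}J=\varphi_{\sigma/2}-\varphi_\sigma$ satisfies $|J|\le C\sigma\varphi_\sigma$. Apply Proposition \ref{prop:lip} with $K_0=C\sigma^{-9/4}$:
\[
\|S_t(\nu*\varphi_{\sigma/2})-S_t(\nu*\varphi_\sigma)\|_{\dot H^{-1}}\le Ct^{-1/4}K_0^{1/8}\sigma\Big(\int(\nu*\varphi_\sigma)^{3/2}\Big)^{1/2}\le Ct^{-1/4}\sigma K_0^{3/8}\le Ct^{-1/4}\sigma^{1/8}.
\]
Take $\nu=f(s)$, which is bounded. Sum over $\sigma,\sigma/2,\dots$ and use \eqref{eq:cont}. By Proposition \ref{prop:apriori}(a) and Theorem \ref{thm:F}, $S_tf(s)=f(s+t)$ for $s+t\le T$. Letting $s\to0$ and using \eqref{eq:cont} again, we obtain
\begin{equation}\label{eq:approx}
\|f(t)-S_t(\mu*\varphi_\sigma)\|_{\dot H^{-1}}\le Ct^{-1/4}\sigma^{1/8},\qquad0<t<T .
\end{equation}
So $f$ is determined by $\mu$ for small times.

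Suppose that $f$ agrees with the global solution up to a time $t_1>0$. By \eqref{eq:global}, the profiles $f(t)$ for $t$ slightly below $t_1$ satisfy \eqref{eq:N} uniformly. Theorem \ref{thm:rate} then shows that $f$ stays bounded beyond $t_1$, and Theorem \ref{thm:F} extends the agreement. This proves uniqueness.

Finally, $\|(\mu-\mu')*\varphi_\sigma\|_{\dot H^{-1}}\le C\sigma^{-3/2}W_1(\mu,\mu')$. By \eqref{eq:approx} and Proposition \ref{prop:lip},
\[
\|f(t)-f'(t)\|_{\dot H^{-1}}\le Ct^{-1/4}\big(\sigma^{1/8}+\sigma^{-15/8}W_1(\mu,\mu')\big).
\]
The choice $\sigma=W_1(\mu,\mu')^{1/2}$ gives \eqref{eq:holder}. \qed

\section{Proof of Corollary \ref{cor}}\label{sec:cor}

We check \eqref{eq:U} with a universal $M_0$, for any $\delta=\delta_0\le1/8$, and then take $\delta_0=\delta(M_0)$. The condition is preserved by sums, with the constants $K$ added. It suffices to check it for $s\le s_0$, for some $s_0>0$. Indeed, this gives $\mu(B_r(x))\le C(\mu)r^{1-\delta}$ for all $r$, and larger $s$ are covered by increasing $K$.

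(a) We have $\int f^p\brak v^{3-p}=\int(f/\brak v)^{p-1}\brak v^2f\,dv$, and the measure $\brak v^2f\,dv$ is finite. So H\"older's inequality reduces the matter to $p=3/2$. For $r\le s\le1$,
\[
\mu(B_r(x))\le Cr\brak x^{-1}\|\brak vf\|_{L^{3/2}(B_s(x))},\qquad P_s\mu(x)\ge c(\mu)\brak x^{-1}.
\]
Hence $\mu(B_r(x))\le rP_s\mu(x)$ for small $s$, uniformly in $x$.

(b) The datum is a superposition of measures $\nu=\rho^{-\delta'}d\rho$ on unit segments, with $0\le\delta'\le\delta$. For intervals $I\subset J\subset[0,1]$ we have $\nu(I)\le C(|I|/|J|)^{1-\delta}\nu(J)$. So for $r\le s\le1$,
\[
\nu(B_r(x))\le C(r/s)^{1-\delta}\nu(B_{3s}(x))\le C(r/s)^{1-\delta}sP_s\nu(x).
\]
This inequality is linear in $\nu$.

(c) We follow the argument of Coifman and Rochberg \cite{CR}. Let $u=(\mathsf M(g^{p_0}))^{1/p_0}$, and split $g$ into its parts inside and outside $B_{3s}(x)$. The outer part contributes at most $C\inf_{B_s(x)}u$ on $B_s(x)$. For the inner part use the weak $(1,1)$ inequality. Since $3(1-1/p_0)=1-\delta$,
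\[
\int_{B_r(x)}u\le Cr^{1-\delta}s^{2+\delta}\inf_{B_s(x)}u\le C(r/s)^{1-\delta}\int_{B_s(x)}u .
\]
For small $s$, either $B_s(x)\subset2B$, or $u\le C(g,B)$ on $B_s(x)$. In both cases \eqref{eq:U} follows.

For optimality, let $x_n=2^ne_1$, $r_n=n^{-3}2^{-n}$ and
\[
f_{in}=e^{-|v|^2}+\sum_{n\ge1}n^72^n\one_{B_{r_n}(x_n)}.
\]
The $n$-th ball has mass comparable to $n^{-2}4^{-n}$, so the energy is finite. Its contribution to $\|f_{in}\|_{L^p_m}^p$ is comparable to $n^{7p-9}2^{n(p+m-3)}$, which is summable for $m<3-p$. On this ball the left side of \eqref{eq:N} is comparable to $n2^{-n}r_n$, while the right side is $O(2^{-n}r_n)$. So \eqref{eq:N} fails, and Theorem \ref{thm:rate} applies. \qed

\appendix
\section{Proof of Lemma \ref{lem:sob}}\label{app}

By \eqref{eq:L} and averaging over $v_*$, there is $v_0$ with $|v_0|>8$ such that
\[
\int|\Pi(v-v_0)\nabla\zeta|^2\le C\Lambda\int A[f_\flat]\nabla\zeta\cdot\nabla\zeta .
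\]
Rotate so that $v_0$ lies on the third axis. The coordinates $y=(v_1,v_2,|v-v_0|-|v_0|)$ are uniformly bi-Lipschitz on $B_7$. The horizontal gradient $\nabla'=\nabla_{y_1,y_2}$ satisfies $|\nabla'u|\le C|\Pi(v-v_0)\nabla u|$.

Let $u\ge0$ be Lipschitz, with $E=\{u>0\}\subset B_3$. We first prove
\begin{equation}\label{eq:FK}
\int u^2\le C|E|^{2/5}D(u),\qquad D(u)=\int|\Pi(v-v_0)\nabla u|^2+\int A[\one_E]\nabla u\cdot\nabla u .
\end{equation}
If $|E|$ is not small, this is the horizontal Poincar\'e inequality. Otherwise tile $y$-space by cubes of side $L=|E|^{1/5}$, and fix a cube $\mathcal Q$ that meets $E$. Let $Z$ be the set of heights at which $E$ fills more than half of the horizontal slice of $\mathcal Q$. Then $h:=|Z|\le C|E|/L^2=CL^3$.

On slices outside $Z$, Poincar\'e's inequality gives $\int u^2\le CL^2\int|\nabla'u|^2$. On every slice the same bound holds for $u-\bar u$, where $\bar u(y_3)$ is the horizontal mean. If $h>0$, divide the height into intervals of length between $2h$ and $4h$. At least half of each lies outside $Z$, so $\int\bar u^2\le Ch^2\int|\bar u'|^2+C\int_{Z^c}\bar u^2$. In all cases,
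\[
\int_{\mathcal Q}u^2\le CL^2\int_{\mathcal Q}|\nabla'u|^2+Ch^2\int_{\mathcal Q}|\nabla u|^2 .
\]
A tube of radius $cL$ about any line in $v$-space projects into a strip of width $2cL$. So it covers at most a quarter of each slice. Thus a part of $E\cap\mathcal Q$ of volume at least $chL^2$ lies outside the tube. It follows that $A[\one_E]\ge chL\,\mathrm{Id}$ on $\mathcal Q$. Since $h/L\le CL^2$, summing over the cubes proves \eqref{eq:FK}.

We finish with Maz'ya's truncation argument. For $j\in\mathbb Z$ let $u_j=\min((\zeta-2^j)_+,2^j)$ and $b_j=4^j|\{\zeta>2^j\}|^{3/5}$. By \eqref{eq:FK}, $b_{j+1}\le Cb_j^{2/5}D(u_j)^{3/5}$. Since $\sum b_j<\infty$, H\"older's inequality gives $\sum b_j\le C\sum D(u_j)$. The gradients of the $u_j$ have disjoint supports, and $k\one_{\zeta>0}\le f_\flat$. Therefore
\[
\|\zeta\|_{L^{10/3}}^2\le C\sum_jb_j\le C(\Lambda,k)\int A[f_\flat]\nabla\zeta\cdot\nabla\zeta .\qquad\qed
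\]

\end{document}
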